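# Crosstalk-free tunable coupling between any number of flux qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

Groszkowski et al. [Phys. Rev. B **84**, 144516 (2011)] found that three flux qubits joined by two DC-SQUID couplers have no complete off-state. We construct a layout that has one, for any number of qubits and any coupling graph. It combines a mirror-symmetric two-loop coupler with wire crossovers placed so that every unwanted mutual inductance vanishes. For thin wires and matched junctions, the circuit Hamiltonian is then exactly a sum of one term per qubit and one term per coupler, and each coupler term can be switched to zero. No two-level, adiabatic or rotating-wave approximation is used. We show that no periodic planar array can do this exactly. For square lattices we also give an explicit pattern whose stray inductances fall exponentially with the number of crossovers, uniformly in the lattice size. At a pitch of 350 μm, it bounds the direct coupling between any two qubits by 2 Hz, compared with about 1 MHz for untwisted diagonal neighbours.

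## I. Introduction

A tunable coupler should let two qubits interact strongly during a gate and leave them independent at other times. For flux qubits, a DC-SQUID coupler was proposed in [1] and demonstrated in [2], and a long-range version was described in [3]. Groszkowski, Fowler, Motzoi and Wilhelm [4] extended it to three qubits. They found that the outer qubits stay coupled, by 47–160 MHz for short couplers and up to a few MHz for long ones. They compensated for this with numerically optimized pulses of 99.9% fidelity.

Residual coupling has two sources. Every loop has a mutual inductance with every other loop. In addition, a coupler has its own dynamics, so cancelling its static response leaves nonadiabatic terms [5,6].

Later designs reduce the residual coupling greatly. They include compound-junction couplers [7], two-mode couplers for fluxonia and transmons [8,9], couplers that improve localization [10] and cross-Kerr couplers [11]. For example, Weiss et al. [8] calculate a residual ZZ interaction below 0.3 kHz for a pair of qubits. These designs cancel selected matrix elements, and recent studies of arrays still find spectator errors [12].

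The closest work to ours is that of Jiang et al. [13]. They proposed dividing the coupler modes among the qubits so that the Hamiltonian splits into independent blocks, and we adopt that aim. Their analytical treatment omits direct qubit–qubit couplings. They include these couplings numerically and report near-perfect isolation.

Here we show that a wire geometry exists for which the splitting is exact, on any graph, with the mutual inductances between all pairs of loops included. We also bound the number of crossovers needed for exact and for approximate splitting.

Several ingredients are borrowed. Balanced Josephson circuits are used as microwave switches [14], and gradiometric and twisted loops are standard [15]. Our explicit crossover pattern is classical in $L^1$ approximation and is the spatial form of Uhrig's pulse sequence [16]. Our exact construction uses the Hobby–Rice theorem [17], a relative of which was recently applied to pulse timing [18].

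Section II specifies the layout and the model. Section III reduces the problem to a condition on the inductance matrix, and Section IV shows how to meet it. Section V treats gates and imperfections, and Section VI concludes. All numbers given for the new layout are evaluations of formulas derived below.

## II. Setup

Place $N$ qubits at the vertices of a graph with $N_e$ straight edges and no isolated vertices. Edges may cross. The line and the "L" of [4] are cases with $N=3$. Qubit wires lie in the plane $z=0$ and coupler wires in the plane $z=z_0$. We describe a closed planar wire by its winding number $g(x,y)$.

On each edge, let $x$ run along the edge and $y$ across it. Divide the edge into five rectangular *sections* of length $\ell$ and width $w$. Each section has a *pattern* $s(x)=\pm1$, whose sign changes are wire crossovers. A *strip* is the winding number $s(x)t_\pm(y)$ on one section in one layer, where

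$$
t_+(y)=1,\qquad t_-(y)=\operatorname{sgn}y,\qquad |y|<w/2. \tag{2.1}
$$

We call these strips even and odd. Label the ends of the edge $i$ and $j$ in either order. The edge carries the following ten strips.

| Section | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Coupler layer | none | even and odd | even and odd | even and odd | none |
| Qubit layer | odd, qubit $i$ | odd, qubit $i$ | none | even, qubit $j$ | even, qubit $j$ |

The loop of a qubit is the series connection of all its strips, joined at its vertex. It is closed by any lumped Josephson element, such as the three junctions of a flux qubit.

Each coupler consists of two mirror-image loops, A and B, on sections 2–4. Loop A has winding number $s(x)$ for $0<y<w/2$, and loop B has $s(x)$ for $-w/2<y<0$. The coupler strips in the table are the pieces of $g_A\pm g_B=s\,t_\pm$.

As in [7], each coupler loop $n$ is closed by a small symmetric DC-SQUID. This has capacitance $C$ and Josephson energy

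$$
E_n=2E_J\cos(\pi\Phi^s_n/\Phi_0), \tag{2.2}
$$

where $\Phi_n^s$ is the flux through the small SQUID. A coupler is *off* when both its SQUIDs are at half a flux quantum, so that $E_A=E_B=0$.

We use the thin-wire model. Wires may cross or run side by side without contact. The current is spread around each wire by a fixed smooth radial profile of radius $r$, with $2r<\min(z_0,\ell/2)$. Integrating Neumann's formula by parts gives

$$
M[g,g']=-\frac{\mu_0}{4\pi}\iint g(\mathbf r)\,g'(\mathbf r')\,(\partial_x^2+\partial_y^2)u(R)\,d^2r\,d^2r' . \tag{2.3}
$$

Here $R$ is the distance in three dimensions, and the smoothed Coulomb kernel $u$ equals $1/R$ for $R\ge2r$. Each loop also has a kinetic inductance of at least $L_k>0$, equal for A and B. The inductance matrix therefore satisfies $M\ge L_k$.

As in [4], we assume independent control of the applied fluxes and omit stray capacitance between loops. We treat the small SQUIDs as lumped elements with sinusoidal junctions. The word "exact" always refers to this model.

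## III. Theory

Let $\phi_\alpha$ be the flux across the element that closes loop $\alpha$, and let $\Phi_\alpha$ be the flux applied to that loop. With $\varphi_0=\Phi_0/2\pi$, the circuit Hamiltonian is

$$
H=\sum_v h_v+\sum_n\left[\frac{Q_n^2}{2C}-E_n\cos\frac{\phi_n}{\varphi_0}\right]+\frac12(\phi-\Phi)^TM^{-1}(\phi-\Phi). \tag{3.1}
$$

The operator $h_v$ contains the charging and Josephson energies of qubit $v$, with all its levels and internal nodes. The $E_n$ and $\Phi_\alpha$ may depend on time.

For each coupler, define the modes $\phi_\pm=(\phi_A\pm\phi_B)/\sqrt2$, and transform the charges and applied fluxes in the same way. The transformation is orthogonal, so the charging energy becomes $(Q_+^2+Q_-^2)/2C$. The modes have winding numbers $s\,t_\pm/\sqrt2$, and the kinetic inductance stays diagonal. From now on $M$ is written in this basis.

We assign the odd mode to qubit $i$ and the even mode to qubit $j$. A qubit together with its assigned modes is a *cell*. Suppose that

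$$
M_{\alpha\beta}=0\quad\text{whenever $\alpha$ and $\beta$ belong to different cells.} \tag{3.2}
$$

Then $M^{-1}$ is also block diagonal, and Eq. (3.1) becomes

$$
H=\sum_vH_v+\sum_eV_e, \tag{3.3}
$$

$$
V_e=-E_A\cos\frac{\phi_++\phi_-}{\sqrt2\varphi_0}-E_B\cos\frac{\phi_+-\phi_-}{\sqrt2\varphi_0}. \tag{3.4}
$$

Here $H_v$ collects $h_v$, the charging energies of the modes in cell $v$, and that cell's block of the inductive energy. It acts on cell $v$ alone, and we encode the qubit in its two lowest eigenstates. The term $V_e$ acts only on the two cells at the ends of edge $e$. When the coupler is off, $V_e$ is the zero operator.

Symmetry supplies part of Eq. (3.2). Reflection in the axis of an edge preserves Eq. (2.3), so an even strip and an odd strip on that edge have zero mutual inductance. Strips of equal parity on the edge belong to the same cell. Hence only strips on *different edges* can violate Eq. (3.2).

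The second coupler loop is necessary. Consider two qubit loops $i,j$ and a single coupler loop $c$, closed by any lumped element with any number of internal nodes. This includes the DC-SQUID of [1,4] with its junction capacitances. Suppose that, at some bias, a linear change of flux coordinates splits the Lagrangian into two independent parts, one containing $\phi_i$ and the other $\phi_j$.

Let $\mathcal C$ be the positive-definite capacitance matrix and $\mathcal U$ the Hessian of the potential at any point. The splitting forces $[(\mathcal C^{-1}\mathcal U)^k\mathcal C^{-1}]_{ij}=0$ for all $k$. Write $\Gamma=M^{-1}$ and $a_\alpha=(\mathcal C^{-1})_{\alpha\alpha}>0$. Since $\mathcal C$ does not connect different lumped elements, $k=1$ and then $k=2$ give

$$
a_i\Gamma_{ij}a_j=0,\qquad a_i\Gamma_{ic}\,a_c\,\Gamma_{cj}a_j=0 . \tag{3.5}
$$

One of the qubits is therefore disconnected at every bias. This is a circuit-level counterpart of the single-mode obstruction in [13].

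To estimate the coupling in the on-state, take $E_A=-E_B=E$ and apply no flux to the large coupler loops. Then

$$
V_e=2E\sin\frac{\phi_+}{\sqrt2\varphi_0}\sin\frac{\phi_-}{\sqrt2\varphi_0}\approx\frac{\phi_+\phi_-}{L_J},\qquad L_J=\frac{\varphi_0^2}{E}. \tag{3.6}
$$

Let $L_\pm$ be the self-inductances of the modes and $m_\pm$ their mutual inductances with their own qubits. In the slow, linear-response approximation of [1,4], the qubit currents $I_i,I_j$ act as fixed sources. We minimize

$$
\frac{(\phi_+-m_+I_j)^2}{2L_+}+\frac{(\phi_--m_-I_i)^2}{2L_-}+\frac{\phi_+\phi_-}{L_J}
$$

over $\phi_\pm$. For $L_J^2>L_+L_-$, this gives an interaction $-K\sigma_z^i\sigma_z^j$ with

$$
K=-\frac{m_+m_-I_iI_j\,L_J}{L_J^2-L_+L_-}. \tag{3.7}
$$

Both the sign and the size of $K$ are tunable. None of the decoupling results depends on this approximation.

## IV. Coupling Results

We begin by asking whether Eq. (3.2) can hold exactly.

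**Result 1.** *For every finite graph and every placement of its vertices, there are patterns with fewer than $30N_e$ crossovers per section for which Eq. (3.2) holds and all $m_\pm$ are positive. The Hamiltonian then has exactly the form (3.3).*

The Hobby–Rice theorem [17] states the following. Given $n$ real integrable functions $F_1,\dots,F_n$ on an interval, there is a function $s=\pm1$ with at most $n$ sign changes such that $\int sF_k\,dx=0$ for every $k$.

Order the sections arbitrarily and fix their patterns one at a time. Take a strip on the current section and a strip on an earlier one. By Eq. (2.3), their mutual inductance is $\int s(x)F(x)\,dx$, where $F$ is continuous and already determined.

The current section has at most three strips, and there are fewer than $10N_e$ earlier strips. The theorem therefore supplies a pattern with fewer than $30N_e$ sign changes that cancels all these mutual inductances. Later choices do not alter them, because Eq. (2.3) depends only on the two strips concerned.

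At the end, any two strips on different sections have zero mutual inductance. Together with the reflection symmetry, this proves Eq. (3.2).

It remains to show that the wanted inductances survive. Only the two stacked strips on section 2 contribute to $m_-$, and only those on section 4 contribute to $m_+$. The planar Fourier transform of $1/R$ at height $z_0$ is $2\pi e^{-|k|z_0}/|k|$. Hence $m_\pm=B_\pm/\sqrt2$, where

$$
B_\pm=\frac{\mu_0}{2}\int\frac{d^2k}{(2\pi)^2}\,|k|\,e^{-|k|z_0}\,|\hat s(k_x)|^2\,|\hat t_\pm(k_y)|^2>0 . \tag{4.1}
$$

This completes the proof of Result 1.

We can also bound $B_\pm$ from below for any pattern with at most $\nu$ intervals of constant sign. Since $|k_y|\le|k|\le|k_x|+|k_y|$, we have $B_\pm\ge\lambda_\pm S$, with

$$
\lambda_\pm=\frac{\mu_0}{2}\int\frac{dk}{2\pi}|k|e^{-|k|z_0}|\hat t_\pm|^2,\qquad S=\int\frac{dk}{2\pi}e^{-|k|z_0}|\hat s|^2 .
$$

The identity $\int_0^\infty(1-\cos ka)e^{-kz_0}\,dk/k=\frac12\ln(1+a^2/z_0^2)$ gives

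$$
\lambda_+=\frac{\mu_0}{2\pi}\ln\left(1+\frac{w^2}{z_0^2}\right),\qquad
\lambda_-=\frac{2\mu_0}{\pi}\ln\left(1+\frac{w^2}{4z_0^2}\right)-\lambda_+ . \tag{4.2}
$$

For $S$, extend $s$ by zero outside its section. Parseval's identity gives

$$
S=\ell-\frac12\int\frac{z_0\,\|s-s(\cdot+a)\|_2^2}{\pi(a^2+z_0^2)}\,da .
$$

The total variation of $s$ is at most $2\nu$, so the squared norm is at most $4\min(\nu|a|,\ell)$. Splitting the integral at $|a|=\ell/\nu$ yields

$$
B_\pm\ge\lambda_\pm\ell\left[1-f\!\left(\frac{\nu z_0}{\ell}\right)\right],\qquad f(x)=\frac{2x}{\pi}\left[2+\ln(1+x^{-2})\right]. \tag{4.3}
$$

The wanted coupling thus stays strong as long as the mean distance between crossovers is much larger than $z_0$.

Result 1 is an existence statement. It does not control the smallest distance between crossovers, and its patterns vary across the chip. We therefore ask whether one repeated unit cell could do the same.

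**Result 2.** *In any two-dimensional periodic array of planar loops in free space, there are arbitrarily distant qubit loops with nonzero mutual inductance.*

Let $g\neq0$ be the winding number of one qubit loop. It has compact support, so $|\hat g(k)|^2$ is analytic and even. Let $P(k)$, of degree $2n$, be its lowest nonzero Taylor term. Expanding Eq. (2.3), the mutual inductance with a copy translated by $\mathbf R$ is

$$
M(\mathbf R)=-\frac{\mu_0}{4\pi}P(i\nabla)|\mathbf R|^{-3}+O(|\mathbf R|^{-2n-4}). \tag{4.4}
$$

Away from the origin, the leading term is a nonzero constant times the Fourier transform of $|k|P(k)$. If it vanished identically, that transform would be supported at the origin, and $|k|P(k)$ would be a polynomial. This is impossible, since $|k|P(k)$ is nonzero, even and homogeneous of odd degree.

The leading term is therefore nonzero on some open cone. It has degree $-2n-3$, so it dominates the remainder far out in any smaller closed cone. Such a cone, chosen with nonempty interior, contains arbitrarily long lattice vectors. This proves Result 2.

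Our last question is how close an explicit, repeated pattern can come. Consider any subgraph of a square lattice of pitch $5\ell$, with $w<\ell$. In every section, place $p$ crossovers at

$$
x_k=\frac{\ell}{2}\cos\frac{k\pi}{p+1},\qquad k=1,\dots,p, \tag{4.5}
$$

measured from its centre. Put $D_0=\ell-w/2$. Let $\delta$ be the largest value over $\alpha$ of $\sum_\beta|M_{\alpha\beta}|$, where $\beta$ runs over everything outside the cell of $\alpha$.

**Result 3.** *Two strips whose sections are a distance $D\ge D_0$ apart have a mutual inductance of magnitude at most*

$$
\mathcal M_p(D)=\frac{\mu_0}{4\pi}\,\frac{(w\ell)^2}{D^3}\,\frac{(2p+2)!}{(p!)^2}\left(\frac{\ell}{4D}\right)^{2p}. \tag{4.6}
$$

*For every lattice size,*

$$
\delta\le1296\,\mathcal M_p(D_0)=O\!\left[p^2\left(\frac{\ell}{2\ell-w}\right)^{2p}\right]. \tag{4.7}
$$

Set $x=(\ell/2)\cos\theta$. Up to an overall sign, the pattern is $\operatorname{sgn}\sin[(p+1)\theta]$. This square wave is orthogonal to $\sin[(n+1)\theta]=U_n(\cos\theta)\sin\theta$ for $n<p$, where $U_n$ is the Chebyshev polynomial of the second kind. Hence $s$ integrates every polynomial of degree below $p$ to zero.

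Given a smooth function $F$, subtract its interpolating polynomial at the points $x_k$. The remainder is at most $\max|F^{(p)}|\prod_k|x-x_k|/p!$. We also have $\prod_k(x-x_k)=(\ell/4)^pU_p(2x/\ell)$ and $\int_{-1}^1|U_p|=2$. Therefore

$$
\left|\int sF\,dx\right|\le\frac{\ell}{p!}\left(\frac{\ell}{4}\right)^p\max|F^{(p)}| . \tag{4.8}
$$

For separated strips, the kernel $-(\partial_x^2+\partial_y^2)u$ equals $\partial_z^2(1/R)$. By the Legendre expansion, the $n$th derivative of $1/R$ along one unit vector is bounded by $n!/R^{n+1}$. The same bound holds for mixed directional derivatives, because a symmetric multilinear form on Euclidean space attains its norm on the diagonal [19]. Applying Eq. (4.8) along each strip, with $n=2p+2$, and integrating over both widths gives Eq. (4.6).

Next, sections on different edges are at least $D_0$ apart unless both touch the same vertex. In that case they carry only the loop of that qubit. So every contribution to $\delta$ comes from a distance $D\ge D_0$.

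Fix a section and a number $\rho\ge1$. The sections within distance $\rho D_0$ of it have centres in a square of side $2(\rho D_0+\ell)\le4\rho\ell$. There are at most $2(4\rho/5+1)(4\rho+1)\le18\rho^2$ of them. For $n=2p+3$, it follows that

$$
\sum_{D\ge D_0}\left(\frac{D_0}{D}\right)^n\le\int_1^\infty18\rho^2\,n\rho^{-n-1}\,d\rho\le54 .
$$

A qubit loop or mode has at most eight strips, and a section has at most three. This gives the factor $8\times3\times54=1296$. The rate follows from $\binom{2p}{p}\le4^p$, and Result 3 is proved.

The wanted inductances are again large. Fix the overall sign of section 3. Choose the signs of sections 2 and 1 in turn so that each qubit strip has nonnegative mutual inductance with the odd coupler strip on the next section. Treat sections 4 and 5 in the same way with the even strips. At most 24 other pairs of strips contribute to each $m_\pm$, all at distance at least $D_0$. Thus

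$$
m_\pm\ge\left[B_\pm-24\,\mathcal M_p(D_0)\right]/\sqrt2 . \tag{4.9}
$$

The two constructions can be combined. In the proof of Result 1, impose $p\geq1$ vanishing moments and cancel only the earlier strips within distance $\rho D_0$. This takes at most $p+162\rho^2$ crossovers per section, independent of $N$. All stray inductances between strips within that distance then vanish exactly. Beyond it they are at most $4\mathcal M_p(D)$, since interpolation at the first-kind Chebyshev nodes gives Eq. (4.8) with an extra factor of two.

As an example of Eq. (4.5), take $\ell=70$ μm, $w=8$ μm, $z_0=0.5$ μm and $p=6$. The pitch is 350 μm, and the shortest interval of constant sign is about 3.5 μm. We use the currents of [4], namely 0.46 μA for the qubits and 0.11 μA for each coupler junction. A mutual inductance of 1 pH between qubits then corresponds to 319 MHz, and $|L_J|=1.5$ nH at full coupling.

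Equations (4.3) and (4.9) give $m_+>40$ pH and $m_->82$ pH. Equation (3.7) then gives $|K|$ of about 0.7 GHz or more, comparable to the on-state of [4].

Strips of different qubits are at least $3\ell-w/2=206$ μm apart, and two qubits have at most 64 pairs of strips. Their mutual inductance is therefore at most

$$
64\,\mathcal M_6(206\ \mu\mathrm m)<5.5\times10^{-9}\ \mathrm{pH}, \tag{4.10}
$$

which corresponds to less than 2 Hz. For the 44 μm square loops of [4], placed on diagonal sites of the same lattice, the dipole formula gives about 1 MHz.

In practice, placement errors would dominate this figure. If each crossover moves by at most $\xi$, the pattern changes by at most $\kappa\ell$ in $L^1$ norm, where $\kappa=2p\xi/\ell$. Applying Eq. (4.8) only to the unperturbed patterns adds

$$
\frac{\mu_0}{4\pi}\frac{(w\ell)^2}{D^3}\left[2\kappa\,(p+1)(p+2)\left(\frac{\ell}{4D}\right)^p+2\kappa^2\right] \tag{4.11}
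$$

to Eq. (4.6). For $\xi=50$ nm, the direct coupling in the example stays below 11 kHz.

## V. Logical Operations

Consider the layout of Result 1. Drive any set of couplers with arbitrary pulses, keep the others off, and apply arbitrary flux pulses to the qubits. The driven edges divide the cells into connected components. By Eq. (3.3), the Hamiltonian is at all times a sum of operators on these components. The propagator is therefore

$$
U=\bigotimes_{\text{components }X}U_X . \tag{5.1}
$$

For both three-qubit geometries of [4], every pulse on the first coupler gives $U_{12}\otimes U_3$, and $U_3$ does not depend on that pulse. Qubit 3 needs no refocusing, even if all three qubits are resonant.

In a larger array, simultaneous gates on disjoint pairs act exactly as they do one at a time. This remains true when a spectator has leaked out of its computational subspace. Errors within the active pair still have to be controlled, but that is a problem for two cells, whatever the value of $N$.

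An elementary pulse illustrates this. In the two-level description, two resonant qubits at their symmetry points have

$$
H=\frac{\Delta}{2}(\sigma_x^i+\sigma_x^j)-K\sigma_z^i\sigma_z^j .
$$

In the qubits' energy basis, this acts as $-K\tau_x$ on $\{|01\rangle,|10\rangle\}$ and as $-\Delta\tau_z-K\tau_x$ on $\{|00\rangle,|11\rangle\}$, where the $\tau$ are Pauli matrices. For a positive integer $n$, choose $K=\Delta/\sqrt{64n^2-1}$ and the duration $T=\pi\hbar/4K$. The first block evolves by $e^{i\pi\tau_x/4}$. The second returns to the identity, since $\sqrt{\Delta^2+K^2}\,T/\hbar=2\pi n$. The gate is $\sqrt{\mathrm{iSWAP}}$.

For the pattern (4.5), Eq. (5.1) holds approximately. Write $M=M_0+\delta M$, where $M_0$ is the part within cells, and define the current operators $\hat I=M_0^{-1}(\phi-\Phi)$. The Hamiltonian differs from the form (3.3) by

$$
W=-\tfrac12\,\hat I^T\,\delta M\,(1+M_0^{-1}\delta M)^{-1}\,\hat I . \tag{5.2}
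$$

Each block of $M_0$ has size at most five, so the absolute row sums of $M_0^{-1}$ are at most $\sqrt5/L_k$. If $\delta\le L_k/(2\sqrt5)$, a Neumann series shows that the matrix in Eq. (5.2) has absolute row sums at most $2\delta$. It has at most $5N$ rows.

Let $\psi_0(t)$ be the state evolved with $M_0$, and suppose that $\langle\hat I_\alpha^4\rangle\le I_{\max}^4$ in this state for all $\alpha$ and $t$. The Cauchy–Schwarz inequality gives $\|\hat I_\alpha\hat I_\beta\psi_0\|\le I_{\max}^2$. Duhamel's formula then bounds the distance to the true state:

$$
\|\psi(T)-\psi_0(T)\|\le\frac1\hbar\int_0^T\|W\psi_0\|\,dt\le\frac{5N\,\delta\,I_{\max}^2\,T}{\hbar}. \tag{5.3}
$$

At fixed $I_{\max}$, Eq. (4.7) shows that $p=O[\log(NT/\varepsilon)]$ crossovers per section keep the crosstalk error of an entire computation below $\varepsilon$. Keeping the smallest feature fixed requires $\ell\propto p^2$, so the pitch grows as $\log^2(NT/\varepsilon)$. Suppressing dipolar coupling by distance alone, the same estimate requires a pitch proportional to $(NT/\varepsilon)^{1/3}$.

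Fabrication errors enter in the same way. A failure of mirror symmetry in the inductances adds to $\delta$. If the inverse capacitances of A and B are $(1\pm\eta)/C$, each coupler adds $\eta Q_+Q_-/C$ to $W$. If the junction energies in a small SQUID differ by $\delta E_J$, it adds a term of norm at most $|\delta E_J|$. This last mismatch can be tuned away by making each junction a SQUID itself [20]. The first two are set by fabrication and are not reduced by adding crossovers.

## VI. Conclusion

The missing off-state of [4] can be recovered through the layout. Two mirror-image loops per coupler and suitably placed crossovers make the circuit Hamiltonian split exactly, for any number of qubits and any coupling graph. A single coupler loop cannot achieve this splitting, and neither can a periodic planar array. An explicit repeated pattern approaches it exponentially fast while retaining strong coupling.

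These results hold for thin wires with prescribed current profiles and matched lumped junctions. They do not cover stray capacitance, screening by wide conductors, the height of crossover bridges or the inductance of the small SQUIDs. The design also needs longer qubit loops and additional wiring layers, whose effect on coherence remains to be assessed.

## References

[1] B. L. T. Plourde et al., Phys. Rev. B **70**, 140501 (2004).

[2] T. Hime et al., Science **314**, 1427 (2006).

[3] A. G. Fowler et al., Phys. Rev. B **76**, 174507 (2007).

[4] P. Groszkowski, A. G. Fowler, F. Motzoi and F. K. Wilhelm, Phys. Rev. B **84**, 144516 (2011); arXiv:1102.0307.

[5] C. Hutter, A. Shnirman, Yu. Makhlin and G. Schön, Europhys. Lett. **74**, 1088 (2006).

[6] R. A. Pinto et al., Phys. Rev. B **82**, 104522 (2010).

[7] R. Harris et al., Phys. Rev. B **80**, 052506 (2009).

[8] D. K. Weiss et al., PRX Quantum **3**, 040336 (2022); H. Zhang et al., PRX Quantum **5**, 020326 (2024).

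[9] H. Goto, Phys. Rev. Applied **18**, 034038 (2022); D. L. Campbell et al., Phys. Rev. Applied **19**, 064043 (2023).

[10] L. Heunisch, C. Eichler and M. J. Hartmann, Phys. Rev. Applied **20**, 064037 (2023).

[11] G. Kim, A. Butler and O. Painter, arXiv:2602.03186.

[12] F. Lange et al., arXiv:2504.10298; M. F. S. Zwanenburg and C. K. Andersen, arXiv:2603.09870; G. X. Chan et al., arXiv:2604.26373.

[13] Z. Jiang, S. Geisert, S. Ihssen, I. M. Pop and M. H. Ansari, arXiv:2509.26211.

[14] B. J. Chapman et al., Appl. Phys. Lett. **108**, 222602 (2016); O. Naaman et al., J. Appl. Phys. **121**, 073904 (2017).

[15] F. G. Paauw et al., Phys. Rev. Lett. **102**, 090501 (2009); M. Pita-Vidal, J. J. Wesdorp and C. K. Andersen, arXiv:2405.09988. For crossover placement in planar gradiometers, see U. Klein et al., "A numerical and experimental investigation of planar asymmetric SQUID gradiometer characteristics."

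[16] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[17] C. R. Hobby and J. R. Rice, Proc. Amer. Math. Soc. **16**, 665 (1965).

[18] L. Kim and M. Marvian, arXiv:2602.05343.

[19] S. Banach, Studia Math. **7**, 36 (1938).

[20] R. Harris et al., Phys. Rev. B **81**, 134510 (2010).
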